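\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,enumitem,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\SC}{\textsc{SampleCover}\xspace}
\newcommand{\ditem}[2]{\langle #1;#2\rangle}

\begin{document}

\title{Greedy Vertex Cover: A Tight Bound and the Power of Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been known since the 1970s that a greedy algorithm approximates minimum
vertex cover within a factor of two. Whether any greedy algorithm does better on
unweighted graphs has remained open: for the \emph{priority algorithms} of
Borodin, Nielsen, and Rackoff, the best previous lower bound we know of
is~$\frac43$.

We close this gap. No deterministic adaptive priority algorithm has approximation
ratio $2-\varepsilon$, even on graphs of maximum degree $O(\varepsilon^{-6})$.
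The bound is unconditional, and it allows the algorithm unlimited computation and
access to the names of all neighbors of the current node. Our adversary constructs
the input during the game, an idea that Besser and Poloczek used for maximum
matching. The same adversary yields $n^{\Omega(1)}$-inapproximability bounds for
independent set and graph coloring.

The restriction to deterministic algorithms is necessary. We give a fully
randomized priority algorithm for vertex cover whose expected approximation ratio
is a constant smaller than two.
\end{abstract}

\section{Introduction}

Minimum vertex cover is a standard test case for greedy algorithms. The most
obvious rule, which repeatedly takes a node of maximum degree, can miss the
optimum by a logarithmic factor~\cite{j74}. Gavril observed that the endpoints of
a maximal matching form a $2$-approximation (see~\cite{gj79}), and
Clarkson~\cite{c83} modified the degree rule so that it achieves ratio two as
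well, even if nodes have weights. Could a more careful greedy rule do better?

The model of \emph{priority algorithms}, due to Borodin, Nielsen, and
Rackoff~\cite{bnr03}, makes this question precise. In the vertex
model~\cite{di09,bblm10} the input consists of one \emph{data item} per node,
which names the node and its neighbors. An \emph{adaptive priority algorithm} works
in rounds. It ranks all conceivable data items, is shown the highest ranked one
that belongs to an unprocessed node of the input, and must \emph{accept} that node
into the cover or \emph{reject} it for good. Rankings and decisions may depend
arbitrarily on earlier rounds. They are deterministic, unless the algorithm is
\emph{fully randomized}~\cite{ab10}.

Davis and Impagliazzo~\cite{di09} proved that ratio two is optimal for adaptive
priority algorithms if nodes are weighted. Their graph is complete bipartite, and
all of its difficulty lies in the weights. For unweighted graphs Borodin, Boyar,
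Larsen, and Mirmohammadi~\cite{bblm10} gave a lower bound of~$\frac43$. To our
knowledge the gap between $\frac43$ and $2$ has not been narrowed since.

We begin with an explanation of why the question is delicate
(see Sect.~\ref{sec:alg}). We present a fully randomized priority algorithm, \SC,
whose expected approximation ratio is a constant smaller than two. The improvement
is tiny and the algorithm takes exponential time. Its purpose is to show that no
distribution over graphs forces ratio $2-o(1)$ on all priority algorithms: a hard
input has to be tailored to the algorithm.

\medskip

Our main result is that such an input always exists (see Sect.~\ref{sec:lower}).
For every $\varepsilon>0$, no adaptive priority algorithm has ratio better than
$2-\varepsilon$ on unweighted graphs of maximum degree $O(\varepsilon^{-6})$. Thus
Gavril's algorithm is optimal among deterministic priority algorithms, and
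randomized priority algorithms are strictly stronger.

We build on the adversary of Besser and Poloczek~\cite[Theorem~8]{bp17} for
maximum matching. It does not select its graph in advance. It declares certain
types of data items legal, answers each ordering with the first legal item, and
grows the graph around its answers so that all remaining nodes stay legal. For
matching this succeeds because every node the algorithm has heard of is matched or
isolated at once. Vertex cover lacks this property. An algorithm can accept a node
in order to read its neighborhood, and all these neighbors remain undecided. We
therefore replace the fixed list of types by a system of \emph{budgets} and
\emph{prices}, under which the algorithm can pin down the neighborhoods of only a
few unprocessed nodes. All edges are drawn from a \emph{host graph} that has no
large independent set, although each of its bounded degree subgraphs is almost
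bipartite.

The construction applies to other problems as well. For maximum independent set
and for graph coloring we show that adaptive priority algorithms have
approximation ratio $n^{\Omega(1)}$ on graphs with $n$ nodes
(see Sect.~\ref{sec:other}). For unrestricted adaptive priority algorithms we are
aware only of constant lower bounds in earlier work.

\subsection{The Minimum Vertex Cover Problem}

All graphs are simple, undirected, and unweighted. A \emph{vertex cover} of
$G=(V,E)$ is a set of nodes that contains an endpoint of every edge. Its complement
is an \emph{independent set}. We write $\tau(G)$ for the minimum size of a vertex
cover and $\alpha(G)=|V|-\tau(G)$ for the maximum size of an independent set. The
neighborhood of a node $v$ is $N_G(v)$, and $N_G(T)=\bigcup_{v\in T}N_G(v)$. We omit
the index if the graph is clear. An algorithm has approximation ratio $\rho$ if its
cover has (expected) size at most $\rho\cdot\tau(G)$ on every graph~$G$. We impose
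no bound on its running time.

\paragraph*{Related Work beyond Greedy Algorithms.}
Semidefinite programming gives ratio $2-\Theta(1/\sqrt{\log n})$ in polynomial
time~\cite{k09}, and ratio $2-(1-o(1))\frac{2\ln\ln\Delta}{\ln\Delta}$ on graphs of
maximum degree~$\Delta$~\cite{h02}. Khot and Regev~\cite{kr08} showed that ratio
$2-\varepsilon$ is NP-hard to achieve if the Unique Games Conjecture holds. Such
hardness results say nothing about priority algorithms, which may use exponential
time. Unconditional bounds of $2-\varepsilon$ are known for the Lov\'asz theta
function~\cite{kg98} and for linear programs of polynomial size~\cite{bfps15}.

Recently, Lu~\cite{lu26} showed that the factor two is optimal for online vertex
cover under vertex arrivals, even for randomized algorithms. There the adversary
chooses the order of the nodes, whereas here the algorithm does.

\section{The \SC Algorithm}
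\label{sec:alg}

If the endpoints of a maximal matching are almost twice as many as necessary, then
almost half of them lie outside a minimum cover. Our intention is to accept one
random endpoint of each matching edge, and to find dispensable nodes among the
other endpoints by sampling. A small sample provides a list of candidate solutions,
and a second sample selects one of them. This use of two samples follows the
property testers of Goldreich, Goldwasser, and Ron~\cite{ggr98}. Describing an
independent set by the neighborhood of a small subset goes back to Kleitman and
Winston~\cite{kw82}.

Let $\delta=10^{-4}$, $d=\delta^{-2}$, and $\eta=10^{-10}$. \SC proceeds as follows.
\begin{enumerate}[label=\roman*.,ref=\roman*]
\item\label{a1} Call a node \emph{untouched} if it is neither accepted nor marked.
While there is an ordered pair $(x,y)$ of adjacent untouched nodes, pick one
uniformly at random, accept $x$, and mark $y$. The picked edges form a maximal
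matching $M$. Let $\mu=|M|$, and let $X$, $Y$, and $Z$ be the sets of accepted,
marked, and untouched nodes.
\item\label{a2} If $\mu<1/\eta$, then reject one node of $Y$ that has no neighbor in
$Z$, provided there is one, and go to step~\ref{a5}.
\item\label{a3} Put each node of $Y$ independently into $Y_1$ with probability
$\delta$, and otherwise into $Y_2$ or $Y_3$ by a fair coin. Accept $Y_1\cup Y_2$.
A set $T\subseteq Y_1$ is a \emph{candidate} if $|N(T)\cap Z|\le\eta\mu$. A node
$y\in Y\setminus Y_1$ is \emph{$T$-good} if
\[
y\notin N(T),\qquad N(y)\cap Z\subseteq N(T),\qquad
|(N(y)\cap Y)\setminus N(T)|\le d .
\]
\item\label{a4} Choose a candidate $T$ with the largest number of $T$-good nodes in
$Y_2$. (The empty set is always a candidate.) Process the $T$-good nodes of $Y_3$
one by one. Accept such a node if it has a rejected neighbor, and reject it
otherwise.
\item\label{a5} Accept all unprocessed nodes of $Y$. Then accept a node of $Z$ if it
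has a rejected neighbor, and reject it otherwise.
\end{enumerate}
Appendix~\ref{app:impl} verifies that these steps fit the priority model.

\subsection{A Guarantee for \SC}

\begin{theorem}
\label{thm:rand}
\SC is a fully randomized priority algorithm for minimum vertex cover with expected
approximation ratio at most $2-\frac{\eta}{2}$.
\end{theorem}

\begin{proof}
No node is rejected after one of its neighbors, so the output is a cover. Let $R$
be the set of rejected nodes of $Y$. Since $Z$ is independent, a node of $Z$ is
accepted only if it lies in $N(R)$. There is no such node if step~\ref{a2} applies,
and otherwise all of them lie in $N(T)\cap Z$. Hence the cover has size
\begin{equation}
\label{eq:size}
2\mu-|R|\quad\text{if }\mu<1/\eta,\qquad\text{and at most}\quad
(2+\eta)\mu-|R|\quad\text{otherwise.}
\end{equation}

Fix a minimum cover $C$ and let $\tau=|C|\ge\mu$. We may assume $\mu\ge1$. We
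condition on $M$, which also fixes $Z$. The choices available in step~\ref{a1} do
not depend on the orientations of earlier pairs. Thus the edges of $M$ are still
oriented by independent fair coins. Observe that $\tau-\mu$ equals $|C\cap Z|$ plus
the number of edges of $M$ with both endpoints in~$C$.

\medskip\noindent\textbf{Case 1: $\tau\ge(1+\eta)\mu$.}
By Eq.~\eqref{eq:size} the cover has size at most
$\frac{2+\eta}{1+\eta}\tau\le(2-\frac\eta2)\tau$.

\medskip\noindent\textbf{Case 2: $\tau<(1+\eta)\mu$ and $\mu<1/\eta$.}
Then $\tau=\mu$, so $C$ consists of one endpoint of each edge of $M$. With
probability at least $\frac12$ some node of $Y$ is outside $C$. Its neighbors lie in
$C$ and hence not in $Z$, so step~\ref{a2} rejects a node. The expected size of the
cover is at most $2\mu-\frac12\le(2-\frac\eta2)\tau$.

\medskip\noindent\textbf{Case 3: $\tau<(1+\eta)\mu$ and $\mu\ge1/\eta$.}
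Now $|C\cap Z|<\eta\mu$. Let $J=Y\setminus C$ and $T^*=J\cap Y_1$. Since
$N(J)\subseteq C$, the set $T^*$ is a candidate and no node of $J$ lies in $N(T^*)$.

How many nodes of $J$ fail to be $T^*$-good? Fix $Y$, and call an edge $(y,w)$ with
$y\in J$ \emph{missed} if $w\notin N(T^*)$. If $w\in C$ has $j$ neighbors in $J$,
then the expected number of missed edges at $w$ is $j(1-\delta)^j\le1/\delta$. A node
of $J$ that is not $T^*$-good lies in $Y_1$, or has a missed edge into $C\cap Z$, or
has more than $d$ missed edges into $Y$. The expected number of such nodes is at most
\begin{equation}
\label{eq:bad}
\delta\mu+\frac{\eta\mu}{\delta}+\frac{\mu}{\delta d}\le3\delta\mu .
\end{equation}

Let $g_i(T)$ be the number of $T$-good nodes in $Y_i$. We use Hoeffding's
inequality: a sum of at most $\mu$ independent variables, each ranging over an
interval of length $\ell$, exceeds its mean by $\lambda$ or more with probability at
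most $\exp(-2\lambda^2/(\ell^2\mu))$, and likewise for falling short. Consider the
following events.
\begin{enumerate}[label=(e\arabic*)]
\item $|J|\ge\mu/3$. Since $|J|$ counts the successes among at least $(1-\eta)\mu$
fair coins, this fails with probability at most $e^{-\mu/50}$.
\item $|Y_1|\le2\delta\mu$. This fails with probability at most
$e^{-2\delta^2\mu}\le e^{-200}$.
\item At most $\mu/12$ nodes of $J$ are not $T^*$-good. By Eq.~\eqref{eq:bad} and
Markov's inequality, this fails with probability at most $36\delta$.
\item $|g_2(T)-g_3(T)|\le\mu/20$ for all $T\subseteq Y_1$. Given $Y$ and $Y_1$, each
difference is a sum of at most $\mu$ independent random signs. So if (e2) holds,
this fails with probability at most $2^{2\delta\mu+1}e^{-\mu/800}\le2e^{-\mu/1000}$.
\end{enumerate}
All four events hold with probability at least $\frac9{10}$. Then
$g_2(T^*)+g_3(T^*)\ge\mu/4$, and therefore $g_2(T^*)\ge\mu/10$. The candidate $T$
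chosen in step~\ref{a4} thus has $g_2(T)\ge\mu/10$ and $g_3(T)\ge\mu/20$. The
$T$-good nodes lie in $Y\setminus N(T)$, so they induce a graph of maximum degree at
most $d$. It follows that $|R|\ge g_3(T)/(d+1)$. Hence the expectation of $|R|$ is at
least $\frac{9}{10}\cdot\frac{\mu}{20(d+1)}\ge2\eta\mu$, and by Eq.~\eqref{eq:size}
the cover has expected size at most $(2-\eta)\mu\le(2-\eta)\tau$.
\end{proof}

\section{Inapproximability Bounds for Deterministic Priority Algorithms}
\label{sec:lower}

We first fix the model. The node set $V$, with $n=|V|$, is announced in advance,
which can only help the algorithm. A data item is a pair $\ditem{v}{N}$ with
$v\in V$ and $N\subseteq V\setminus\{v\}$. The input $G$ consists of the items
$\ditem{v}{N_G(v)}$. In each of $n$ rounds an adaptive priority algorithm $A$ submits
a total ordering $\pi$ of all data items. Among the items of $G$ whose nodes are
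unprocessed, the first one under $\pi$ is \emph{presented}. Then $A$ decides
irrevocably on its node, which is \emph{processed} from then on. Orderings and
decisions are arbitrary functions of the items presented so far, and the output must
be feasible on every graph.

\begin{theorem}
\label{thm:vc}
Let $K\ge20$ be an integer. For every adaptive priority algorithm for minimum vertex
cover there are arbitrarily large unweighted graphs $G$ of maximum degree at most
$2K^6$ on which it accepts at least $(2-\frac{40}{K})\cdot\tau(G)>0$ nodes.

Hence the best approximation ratio of an adaptive priority algorithm in the vertex
model is exactly two.
\end{theorem}

In terms of the maximum degree $\Delta$ the bound is $2-O(\Delta^{-1/6})$. So for
large $\Delta$ every adaptive priority algorithm is inferior to Halperin's polynomial
time algorithm~\cite{h02}.

The proof has two parts. In Sect.~\ref{sec:adv} we construct a bounded degree
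subgraph of an arbitrary host graph on which $A$ rejects few nodes. In
Sect.~\ref{sec:host} we choose the host so that this subgraph has a small cover.

\subsection{An Adversary for Arbitrary Host Graphs}
\label{sec:adv}

With Sect.~\ref{sec:other} in mind we treat a slightly more general task. A
\emph{partial $k$-coloring} gives some of the nodes a color from $\{1,\dots,k\}$ such
that no two adjacent nodes have the same color. The nodes rejected by a vertex cover
algorithm form a partial $1$-coloring.

\begin{theorem}
\label{thm:adv}
Let $H$ be a graph on $n$ nodes, let $K\ge3$ and $1\le k\le K$ be integers, and put
$\Delta=2K^6$. For every adaptive priority algorithm $A$ that computes partial
$k$-colorings there is a spanning subgraph $G$ of $H$ with maximum degree at most
$\Delta$ on which $A$ colors at most
\[
\frac{(k+6)\,n}{K}+12kK\cdot\alpha(H)
\]
nodes.
\end{theorem}

As in~\cite{bp17}, the adversary always presents the first \emph{legal} item. It must
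ensure that the true items of all unprocessed nodes are legal in every round. In
effect, $A$ may pick any legal item it likes.

We want each colored node to rule out its color for $K$ further nodes. Why is it not
enough to demand this, together with a degree bound $\Delta$? The algorithm could ask
for $\Delta$ items with the same $\Delta$ neighbors and leave their nodes uncolored.
These neighbors could then receive no further edges, and all of them could be given
the same color. To prevent this we make an edge to a node more expensive the closer
that node is to saturation. Prices that rise as a capacity is used up are common in
online algorithms. Our reciprocal prices resemble the scaling factors of Blikstad,
Svensson, Vintan, and Wajc~\cite{bsvw24}.

\medskip\noindent\textbf{Robust Sets.}
The adversary must always be able to supply the neighbors it has demanded. It uses
the following notion, where $r=K+1$.

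\begin{definition}
A set $P\subseteq V$ is \emph{robust} if each $u\in P$ can be assigned a
\emph{backup set} $B(u)\subseteq P\cap N_H(u)$ of size $r$ such that every node lies
in at most $2r$ backup sets.
\end{definition}

\begin{lemma}
\label{lem:cut}
If $P$ is not robust, then there are disjoint sets $Y,T\subseteq P$ with $|T|<|Y|$
such that fewer than $2r|Y|$ edges of $H$ have one endpoint in $Y$ and the other in
$P\setminus T$.
\end{lemma}

\begin{proof}
Consider a network with a left and a right copy of $P$. The source has an arc of
capacity $r$ to each left node, and each right node has an arc of capacity $2r$ to
the sink. There is an arc of capacity one from the left copy of $u$ to the right copy
of $w$ whenever $u$ and $w$ are adjacent in $H$. An integral flow of value $r|P|$
would provide backup sets. So there is a cut of capacity less than $r|P|$. Let $X$
and $T$ be the left and right nodes on its source side, and let $e$ be the number of
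arcs from $X$ to the right nodes outside $T$. Then $r|P\setminus X|+e+2r|T|<r|P|$,
that is,
\[
e+2r|T|<r|X| .
\]
For $Y=X\setminus T$ we obtain $|T|<|X|/2<|Y|$ and $e<r|X|<2r|Y|$. Every edge between
$Y$ and $P\setminus T$ is counted by $e$.
\end{proof}

To \emph{trim} a set means to delete $Y\cup T$ as in Lemma~\ref{lem:cut}, and to
repeat this until the set is robust. The process ends because the empty set is robust.

\begin{lemma}
\label{lem:trim}
Suppose that a set $P\subseteq V$ undergoes any sequence of node deletions and
trimmings. Then trimming removes at most $12K\cdot\alpha(H)$ nodes in total.
\end{lemma}

\begin{proof}
Let $(Y_1,T_1),(Y_2,T_2),\dots$ be the deleted pairs, and let $P_i$ be the set just
before $Y_i\cup T_i$ is deleted. For $j\ge i$ we have $Y_j\subseteq P_i\setminus T_i$.
Hence $W=\bigcup_iY_i$ spans at most $\sum_i2r|Y_i|=2r|W|$ edges of $H$. By Tur\'an's
theorem, a graph on $|W|$ nodes with average degree at most $4r$ has an independent
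set of size at least $|W|/(4r+1)$. So the number of trimmed nodes is at most
$2|W|\le(8K+10)\alpha(H)\le12K\alpha(H)$.
\end{proof}

\noindent\textbf{The State of the Game.}
The adversary maintains the following.
\begin{itemize}
\item A spanning subgraph $\Gamma$ of $H$ containing the edges created so far.
Initially it has no edges.
\item A partition of $V$ into \emph{open} and \emph{closed} nodes. Initially all nodes
are open. A closed node is never reopened.
\item A \emph{budget} $b(u)$ for each node $u$, initially $1$. An open node has
\emph{price}
\[
p(u)=\frac{1}{\Delta\, b(u)^2},
\]
and it is \emph{poor} if $b(u)<3/K$.
\item For each color $c$, a robust \emph{pool} $P_c$ of open nodes. Initially $P_c$ is
obtained by trimming $V$.
\end{itemize}
At the start of each round the adversary chooses backup sets $B_c(u)$ for each pool
$P_c$. These need not be related to the backup sets of earlier rounds.

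\begin{definition}
The item $\ditem{v}{N}$ of an unprocessed node $v$ is \emph{legal} if the following
conditions hold, where $S=N\setminus N_\Gamma(v)$.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} $N_\Gamma(v)\subseteq N\subseteq N_H(v)$, all nodes of $S$ are open,
and $S=\emptyset$ if $v$ is closed.
\item\label{L2} $\sum_{w\in S}p(w)\le b(v)$.
\item\label{L3} $|N\cap P_c|\ge K$ for every color $c$ with $v\in P_c$.
\end{enumerate}
\end{definition}

\noindent\textbf{A Round.}
After $A$ has submitted its ordering, the adversary performs four steps. Throughout,
prices, backup sets, and the property of being poor refer to the start of the round.
\begin{enumerate}
\item\label{s1} Present the first legal item $\ditem{v}{N}$, and add the edges between
$v$ and $N\setminus N_\Gamma(v)$ to $\Gamma$. Now $A$ decides on $v$.
\item\label{s2} Close $v$ and all poor nodes, and delete them from all pools. If $v$
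received color $c$, then also delete $N$ from $P_c$. Afterwards trim every pool.
\item\label{s3} For every color $c$ and every node $u\ne v$ that left $P_c$ in
step~\ref{s2}, add all missing edges between $u$ and $B_c(u)\setminus\{v\}$ to
$\Gamma$.
\item\label{s4} For every edge $(u,w)$ added in this round, decrease $b(u)$ by $p(w)$
and $b(w)$ by $p(u)$.
\end{enumerate}
Both endpoints of a new edge were open at the start of the round, so step~\ref{s4} is
well defined. The graph $G$ is the final graph $\Gamma$. We first check that the
adversary never gets stuck.

\begin{lemma}
\label{lem:inv}
The following holds in every round.
\begin{enumerate}[label=\alph*)]
\item\label{ia} At the start, every open node has budget at least $2/K$ and price at
most $1/(8K^4)$.
\item\label{ib} Every unprocessed node has a legal item.
\item\label{ic} Every node other than the presented one loses at most $1/K^2$ of
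budget, and no budget becomes negative.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the rounds. The price bound in \ref{ia} follows from the budget
bound, which is true in the first round. Assume that \ref{ia} holds and that all
budgets are nonnegative.

For a closed node $u$ the item $\ditem{u}{N_\Gamma(u)}$ is legal, since $u$ is in no
pool. For an open node $u$, add to $N_\Gamma(u)$ the sets $B_c(u)$ of all pools that
contain $u$. Then \ref{L1} and \ref{L3} hold, and the added nodes have total price at
most $kr/(8K^4)\le2/K$. This proves~\ref{ib}.

A node other than $v$ receives at most one edge in step~\ref{s1}. For each color it
receives in step~\ref{s3} at most $r$ edges to its own backup set, and at most $2r$
edges as a member of other backup sets. These are at most $1+3kr\le7K^2$ edges, so it
loses at most $7K^2/(8K^4)\le1/K^2$. Only open nodes lose anything, and by \ref{ia}
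they can afford this. Node $v$ receives edges in step~\ref{s1} only, and it can afford
them by \ref{L2}. This proves~\ref{ic}.

Finally, a node that stays open was not poor. Its new budget is at least
$3/K-1/K^2\ge2/K$, which gives \ref{ia} for the next round.
\end{proof}

\noindent\textbf{Consistency.}
Next we show that the answers of the adversary agree with the final graph.

\begin{lemma}
\label{lem:cons}
The game is the computation of $A$ on input $G$. Moreover, $G$ has maximum degree at
most $\Delta$.
\end{lemma}

\begin{proof}
Fix a round $t$ and a node $u$ that is unprocessed at its start. We claim that
$\ditem{u}{N_G(u)}$ is legal in round $t$. Let $S$ be the set of neighbors that $u$
gains in rounds $t,t+1,\dots,n$.

A new edge is an edge of $H$ whose endpoints are open at the start of its round, and
hence in all earlier rounds. This gives \ref{L1}.

Budgets only decrease, so prices only increase. For each $w\in S$, node $u$ therefore
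pays at least the price that $w$ has in round $t$. As the final budget of $u$ is
nonnegative, \ref{L2} follows.

For \ref{L3}, assume that $u\in P_c$ at the start of round $t$. Let $t'\ge t$ be the
round in which $u$ leaves $P_c$, and let $P'$ be this pool at the start of round $t'$.
If $u$ is presented in round $t'$, then it has $K$ neighbors in $P'$ because the
presented item is legal. Otherwise step~\ref{s3} joins it to at least $r-1=K$ nodes of
$P'$. Since pools only shrink, these neighbors belong to $P_c$ in round $t$. The claim
is proved.

A presented node receives no edges after step~\ref{s1} of its round, so the presented
item belongs to $G$. It precedes all other legal items, and by the claim these include
the items of all other unprocessed nodes of $G$. Hence it is the item that $A$ receives
on input $G$. In the first round all budgets are $1$ and all prices are $1/\Delta$, so
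the claim and \ref{L2} also give the degree bound.
\end{proof}

\noindent\textbf{Few Nodes Are Closed Early.}
Call a node \emph{abandoned} if it is closed before the round in which it is presented.
The algorithm may be able to color such nodes at no cost. The prices are chosen so that
there are few of them.

\begin{lemma}
\label{lem:poor}
At most $6n/K$ nodes are abandoned.
\end{lemma}

\begin{proof}
Define the \emph{load} of a node $u$ as $1/b(u)$, with one exception: if $u$ is open
when it is presented, then its load drops to zero for the rest of the game. The total
load is initially $n$. We show that a presented node transfers little more than its own
load to its new neighbors.

Consider a round with presented node $v$. Let $w\ne v$ be an open node whose budget
drops from $b$ to $b'$. By Lemma~\ref{lem:inv} we have $b-b'\le1/K^2$ and $b'\ge1/K$,
and hence $b/b'\le1+1/K$. The load of $w$ grows by
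\[
\frac1{b'}-\frac1b=\frac{b}{b'}\cdot\frac{b-b'}{b^2}
\le\Bigl(1+\frac1K\Bigr)\Delta\,p(w)\,(b-b').
\]
So each new edge $(u,w)$ accounts for an increase of at most
$(1+\frac1K)\Delta\,p(u)p(w)$ at $w$.

If $v$ is closed, then step~\ref{s1} adds no edges. If $v$ is open, then by \ref{L2} and
$b(v)\ge2/K$ the edges of step~\ref{s1} account for a total increase of at most
\[
\Bigl(1+\frac1K\Bigr)\Delta\,p(v)\,b(v)=\Bigl(1+\frac1K\Bigr)\frac1{b(v)}
\le\frac1{b(v)}+\frac12 ,
\]
while $v$ gives up its load $1/b(v)$. Over all rounds the net increase is at most $n/2$.

A node leaves each pool at most once, so step~\ref{s3} adds at most $nkr\le2K^2n$ edges
during the game. Each accounts for at most $2\Delta/(8K^4)^2=1/(16K^2)$ at either
endpoint. Together they contribute at most $n/4$.

Thus the final total load is less than $2n$. An abandoned node was poor when it was
closed, and it keeps a load of more than $3/K$'s reciprocal, $K/3$, until the end. The
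bound follows.
\end{proof}

\subsection*{The Proof of Theorem~\ref{thm:adv}}

By Lemma~\ref{lem:cons} the decisions of $A$ form a partial $k$-coloring of $G$, and
the degrees of $G$ are at most $\Delta$. Consider a node $v$ that receives color $c$.

Assume that $v\in P_c$ when it is presented. Then by \ref{L3} step~\ref{s2} deletes at
least $K$ nodes from $P_c$. This happens at most $n/K$ times per color.

Otherwise $v$ left $P_c$ earlier. It was not deleted as a neighbor of a node of color
$c$, because the coloring is proper. So it was trimmed from $P_c$, possibly at the very
beginning, or it was abandoned. Lemma~\ref{lem:trim} allows $12K\alpha(H)$ trimmed nodes
per color, and Lemma~\ref{lem:poor} allows $6n/K$ abandoned nodes overall. Adding the
three bounds proves the theorem.\qed

\subsection{A Host Graph for Vertex Cover}
\label{sec:host}

For $m\in\mathbb N$ and $0<\gamma<1$, the graph $H_{m,\gamma}$ has the $n=2^m$ nodes
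$\{0,1\}^m$. Two strings are adjacent if they agree in at most $\gamma m$ coordinates.
Graphs on nearly antipodal points are a classical source of integrality gaps for vertex
cover~\cite{kg98}. Both parts of the next lemma are standard, and the second is a
discrete form of the rounding of Karger, Motwani, and Sudan~\cite{kms98}. We include the
short proofs.

\begin{lemma}
\label{lem:host}
\begin{enumerate}[label=\alph*)]
\item\label{ha} $\alpha(H_{m,\gamma})\le e^{-\gamma^2m/2}\cdot n$.
\item\label{hb} Let $G$ be a spanning subgraph of $H_{m,\gamma}$ with maximum degree at
most $\Delta$, and let $t\ge1$ be an integer. Every node set $U$ has a subset of size at
least $(1-\Delta\gamma^t)|U|$ that induces a $2^t$-colorable subgraph of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{ha} Let $I\neq\emptyset$ be independent, and let $\bar I$ consist of the bitwise
complements of its strings. Let $f(z)$ be the Hamming distance from $z$ to $I$. Any two
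strings of $I$, equal or not, agree in more than $\gamma m$ coordinates. Hence
$f>\gamma m$ on $\bar I$, whereas $f=0$ on $I$. So $f$ is at least $\gamma m/2$ below its
mean on all of $I$, or at least $\gamma m/2$ above its mean on all of $\bar I$. Flipping
one bit changes $f$ by at most one. For such a function McDiarmid's
inequality~\cite{m89} states that, for uniform $z$, a deviation from the mean by at least
$\lambda$ in a given direction has probability at most $e^{-2\lambda^2/m}$. Since
$|I|=|\bar I|$, the claim follows.

\ref{hb} Draw $t$ coordinates independently and uniformly, and color each string by its
bits in these coordinates. Two adjacent strings get the same color with probability at
most $\gamma^t$. Discard every node of $U$ that has a $G$-neighbor of its own color. In
expectation at most $\Delta\gamma^t|U|$ nodes are discarded, and the rest is properly
colored.
\end{proof}

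\subsection*{The Proof of Theorem~\ref{thm:vc}}

Let $\Delta=2K^6$ and $\gamma=1/(K\Delta)$, and take any $m\ge4\gamma^{-2}\ln K$. By
Lemma~\ref{lem:host}\ref{ha} the graph $H=H_{m,\gamma}$ has $\alpha(H)\le n/K^2$. We
apply Theorem~\ref{thm:adv} with $k=1$, regarding the rejected nodes as colored. On the
resulting graph $G$ the algorithm rejects at most $7n/K+12n/K=19n/K$ nodes.

On the other hand, Lemma~\ref{lem:host}\ref{hb} with $t=1$ gives an induced bipartite
subgraph of $G$ with at least $(1-\frac1K)n$ nodes. Its larger side is independent, so
$\tau(G)\le\frac12(1+\frac1K)n$. Also $\tau(G)>0$: the initial pool is nonempty by
Lemma~\ref{lem:trim}, and its nodes have neighbors in $G$ by \ref{L3}. The approximation
ratio on $G$ is therefore strictly larger than $2-\frac{40}{K}$, since
\[
\frac{1-19/K}{\frac12(1+1/K)}=2-\frac{40}{K+1}.
\]

It remains to recall that ratio two is attained. Process the nodes in any order. Accept
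a marked node. If an unmarked node has an unmarked and unprocessed neighbor, then accept
the node and mark one such neighbor. Otherwise reject it. The accepted nodes are the
endpoints of a maximal matching, so this is Gavril's $2$-approximation.\qed

\section{Independent Set and Graph Coloring}
\label{sec:other}

We turn to the problems of finding a largest independent set and a proper coloring with
the fewest colors. In the first a priority algorithm decides whether to select the
presented node, and in the second it assigns a color to it. For both problems we write
approximation ratios as numbers that are at least one.

Both problems are NP-hard to approximate within $n^{1-\varepsilon}$~\cite{z07}, and
online coloring has competitive ratio $\Omega(n/\log^2n)$~\cite{hs94}. Neither result
applies to algorithms that have unlimited time and choose their own order. On the
positive side, repeatedly selecting a node of minimum degree approximates independent set
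within $\frac{\Delta+2}{3}$~\cite{hr97}. Davis and Impagliazzo~\cite{di09} gave a lower
bound of $\frac32$ for adaptive priority algorithms for independent set. Borodin et
al.~\cite{bblm10} studied both problems and obtained stronger bounds for restricted
classes, such as algorithms with a fixed ordering. Our adversary gives a polynomial bound
without any such restriction.

\begin{theorem}
\label{thm:other}
There is a constant $\beta>0$ such that every adaptive priority algorithm in the vertex
model for maximum independent set or for graph coloring has approximation ratio
$\Omega(n^\beta)$ for infinitely many $n$.
\end{theorem}

\begin{proof}
For an integer $t\ge2$ let $K=4^t$, $\Delta=2K^6$, $\gamma=2^{-14}$, and $m=2^{32}t$. We
use the host $H=H_{m,\gamma}$. Then $\sqrt K=n^\beta$ for $\beta=2^{-32}$, and
Lemma~\ref{lem:host}\ref{ha} gives $\alpha(H)\le e^{-8t}n\le n/K^3$.

Let $G$ be any spanning subgraph of $H$ with maximum degree at most $\Delta$. We have
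$\Delta\gamma^t=2/K\le2^{-t}$. By Lemma~\ref{lem:host}\ref{hb}, all but a
$2^{-t}$-fraction of any node set can be colored with $2^t=\sqrt K$ colors. One
application shows $\alpha(G)\ge n/(2\sqrt K)$. After $2^{32}+1$ applications, each with
new colors, no node is left. Hence $G$ has chromatic number $O(\sqrt K)$.

An algorithm for independent set computes a partial $1$-coloring. By
Theorem~\ref{thm:adv} there is such a graph $G$ on which it selects at most
$7n/K+12n/K^2\le8n/K$ nodes. Its ratio is at least $\sqrt K/16$.

For a coloring algorithm, number the colors in the order of their first use. Let $k=K/4$
and regard all nodes with a color larger than $k$ as uncolored. By Theorem~\ref{thm:adv}
there is such a graph $G$ on which the first $k$ colors are given to at most
\[
\Bigl(\frac14+\frac6K\Bigr)n+\frac{3n}{K}<n
\]
nodes. So the algorithm uses more than $K/4$ colors, and its ratio is $\Omega(\sqrt K)$.
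\end{proof}

\section{Conclusion}

Theorem~\ref{thm:vc} determines the power of deterministic priority algorithms for
unweighted vertex cover: choosing the order adaptively, seeing the names of neighbors,
and computing without limit do not suffice to improve on a maximal matching. By
Theorem~\ref{thm:rand}, adding randomness does.

We do not claim that our other bounds are tight. We have not determined the best ratio of
fully randomized priority algorithms for vertex cover, nor the best exponent in
Theorem~\ref{thm:other}, and we made no effort to optimize either constant. It would also
be interesting to know whether the greedy ratio $\frac12$ for maximum cut is optimal among
adaptive priority algorithms. Our adversary does not apply directly, because the edges
chosen by the algorithm would dominate the value of the cut.

\appendix
\section{An Implementation of \SC as a Priority Algorithm}
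\label{app:impl}

We assume only that the names of nodes come from a known finite set, so that there are
finitely many data items. The algorithm need not know which names occur in the input.

It is convenient to work with \emph{requests}. A request is an ordered list of data
items. It returns the first listed item that belongs to an unprocessed node of the input,
and the algorithm must then decide on this node. If there is no such item, the request
\emph{fails}. A priority algorithm can simulate requests by planning ahead, as in the
proof of~\cite[Theorem~7]{bp17}. It draws all random choices in advance. In each round it
submits the current request, followed by the request it would make if this one failed,
and so on, with repeated items omitted and unlisted items placed last. The position of
the presented item reveals which requests have failed, and the item is the answer to the
first one that has not.

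How is a random pair selected in step~\ref{a1}? For each possible item $\ditem{x}{N}$ with
$x$ untouched, let $\lambda$ be the number of untouched names in $N$. If $\lambda>0$, give
the item an independent, exponentially distributed key of rate $\lambda$. Request these
items in the order of increasing keys, using new keys for every request. Among the items
of the input, each has the smallest key with probability proportional to its rate. So a
node $x$ is returned with probability proportional to its number of untouched neighbors.
We accept $x$ and mark a uniformly random untouched neighbor $y$. Then $(x,y)$ is uniform
among the ordered pairs of adjacent untouched nodes. The request fails exactly when no
such pair is left. Marking is internal bookkeeping, and marked nodes remain unprocessed.

After step~\ref{a1} the algorithm knows $X$ and $Y$, and every other node of the input
belongs to $Z$. Thus the condition of step~\ref{a2} is a property of a data item and can
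be requested. In step~\ref{a3} the nodes of $Y_1\cup Y_2$ are requested by name, which
reveals their neighborhoods. From these the algorithm determines all candidates and their
good nodes in $Y_2$ by exhaustive search. Once $T$ is chosen, being a $T$-good node of
$Y_3$ is again a property of a data item, and such items are requested until the request
fails. Finally, step~\ref{a5} requests the remaining nodes of $Y$ and then all other
items. Every decision depends only on the presented item and on earlier rounds.

\end{document}
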